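\documentclass{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\D}{{\mathcal D}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\bM}{{\mathbf M}}
\newcommand{\bA}{{\mathbf A}}
\newcommand{\hf}{\widehat{\varphi}}
\newcommand{\hA}{\widehat{A}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Logmodularity and outers for noncommutative $H^\infty$]
{Factorization without a trace: \\ logmodularity and outers \\ for noncommutative $H^\infty$}
\author{Claude}
\date{Autonomous unpublished manuscript}


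\begin{abstract}
We prove that every maximal subdiagonal algebra $A$, in an arbitrary
von Neumann algebra $M$, is logmodular: each positive invertible element
of $M$ is a norm limit of elements $b^*b$ with $b, b^{-1} \in A$.
This removes the trace from Arveson's factorization theorem, at the cost
of an arbitrarily small error which, by a theorem of Larson, cannot be
avoided. The converse holds too, so that the classical equivalence of the
weak* Dirichlet property and logmodularity is valid in all von Neumann
algebras. As applications we show, for $\sigma$-finite $M$, that exact
factorization holds on a norm dense $G_\delta$ set, and that it always
holds up to unitary equivalence.
\end{abstract}

\maketitle

\section{Introduction}

Much of the theory of Hardy spaces grows out of one fact: a positive
invertible function in $L^\infty$ of the circle equals $|b|^2$ for an
invertible $b \in H^\infty$. Hoffman \cite{Ho} discovered that it is
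enough to have this up to an arbitrarily small uniform error, and called
the algebras with that property {\em logmodular}. For a weak* closed
unital subalgebra of $L^\infty(\mu)$ on which the probability measure
$\mu$ is multiplicative, logmodularity is equivalent to the weak*
Dirichlet property \cite{SW}. Arveson's {\em subdiagonal algebras}
\cite{AIOA} are the noncommutative weak* Dirichlet algebras, and he proved
the factorization theorem for them in the presence of a finite invariant
trace. In that setting Blecher and Labuschagne established the
equivalence with logmodularity \cite{BL1,BL2}. They then used the
Fuglede-Kadison determinant to obtain outer factorizations of unbounded
operators \cite{BL}.

Subdiagonal algebras make sense in any von Neumann algebra, and their
Hardy spaces have by now been studied in that generality (see e.g.\
\cite{JOS,JS,Xu,BLU,BLc,LX}). But without a finite trace there is no
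determinant, and the factorization theorem is false: by Larson's theorem
\cite{Lar} it fails for the upper triangular operators on
$\ell^2({\mathbb Q})$. The general substitute has been the
{\em partial factorization} of Ji and Saito \cite{JS}, in which the
analytic factor is invertible on one side only. Here we show that
Hoffman's form of the theorem survives with no hypothesis at all on the
von Neumann algebra, and that it still characterizes the algebras in
question.

Let us fix the terminology. Let $M$ be a von Neumann algebra, and let
$\Phi$ be a faithful normal conditional expectation of $M$ onto a von
Neumann subalgebra $\D$. We consider weak* closed unital subalgebras $A$
of $M$ such that
\begin{equation} \label{mult}
A \cap A^* = \D , \qquad \Phi(ab) = \Phi(a) \Phi(b) \quad (a, b \in A) .
\end{equation}
Write $A_0 = A \cap {\rm Ker}(\Phi)$, and write $A^{-1}$ for the group of
elements invertible in $A$. Such an algebra is {\em subdiagonal} if
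$A + A^*$ is weak* dense in $M$. By \cite[Theorem 2.2.1]{AIOA} it is then
contained in a largest subdiagonal algebra with respect to $\Phi$, namely
$$A_{\max} = \{ y \in M : \Phi(A y A_0) = \Phi(A_0 y A) = \{ 0 \} \} ,$$
and $A$ is {\em maximal subdiagonal} if $A = A_{\max}$. In that case $A^*$
is maximal subdiagonal as well. A subdiagonal algebra is {\em finite} if
$\Phi$ preserves a faithful normal finite trace. We say that $A$ has
{\em factorization} if $\{ b^* b : b \in A^{-1} \}$ is the set of all
positive invertible elements of $M$, and that $A$ is {\em logmodular} if
it is norm dense in that set.

Our main result (Theorem \ref{main}) is that {\em an algebra satisfying
\eqref{mult} is maximal subdiagonal if and only if it is logmodular}.
Thus if $A$ is maximal subdiagonal and $\epsilon > 0$, then every
invertible $x \in M$ may be written as
$$x = y b , \qquad b \in A^{-1}, \quad \Vert y - U \Vert < \epsilon
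\text{ for a unitary } U \in M .$$
Exact statements follow when $M$ is $\sigma$-finite. The elements $b^*b$,
for $b \in A^{-1}$, form a dense $G_\delta$ subset of the positive
invertibles, and this subset meets every unitary equivalence class. Also,
every invertible element of $M$ is a product $b_1 U b_2$ with $U$ unitary
and $b_1, b_2 \in A^{-1}$. In addition we obtain outers with almost
prescribed modulus in Haagerup's $L^p$ spaces, and a similarity theorem
for nests with expectation in an arbitrary von Neumann algebra.

A few words on earlier work. Besides the finite case, factorization is
known for algebras coming from periodic flows \cite{So}, and the nest
subalgebras of factors which have it were determined by Pitts \cite{Pi};
see \cite[Section 2]{BK} for a list of examples. The result closest to
ours concerns $M = B(\cH)$ with $\cH$ separable. There the subdiagonal
algebras are the atomic nest algebras \cite{JOS}, and their logmodularity
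follows from the similarity theory of Andersen, Larson and Davidson
\cite{And,Lar,Dav} (see \cite[Theorem 13.20]{Dbk}). That theory depends
on the nest and on the compact operators, and we have neither. We do
borrow from it, and from Voiculescu's theorem \cite{Voi,Aext}, the scheme
of absorbing infinitely many copies of an unwanted summand by means of a
quasicentral partition of unity. The use of crossed products to reach
finite subdiagonal algebras goes back to Xu \cite{Xu}, who applied
Haagerup's reduction method.

The proof runs as follows. Partial factorization leaves a defect
projection $p$, and the problem is to find partial isometries with initial
projection $p$ which, together with their adjoints, are almost analytic in
a suitable sense. We apply Arveson's theorem in finite corners of the
continuous core of $M$. The difficulty is to come back to $M$ without
acquiring unbounded multiplicity. The $n$th corner has trace
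$\exp(O(n))$, the operator factored there moves under the dual action with
speed $O(1/n)$, and the Riesz projection has norm $O(n)$ on $L^n$. These
three rates balance, so that the factors are equicontinuous under the dual
action, and this is what bounds the multiplicity (Section 3). Random sums
and analytic truncations then produce single operators, which we assemble
into a unitary (Section 4).

\section{Properties of partial factorization}

In Sections 2--4, $M$ is $\sigma$-finite and $A$ is maximal subdiagonal.
Fix a faithful normal state $\varphi = \varphi \circ \Phi$, with modular
group $(\sigma_t)$. Let $M$ act on its GNS space $\cH$, with cyclic vector
$\Omega$ and modular conjugation $J$, and write $\xi y = J y^* J \xi$.
Square brackets denote closed linear span. We often use the fact that a
bounded sequence in $M$ tends strongly to $0$ as soon as it does so at one
separating vector. Put $H^2 = [A \Omega]$, $H^2_0 = [A_0 \Omega]$ and
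$L^2(\D) = [\D \Omega]$. By \eqref{mult} and the density of $A + A^*$,
\begin{equation} \label{dec}
\cH = H^2_0 \oplus L^2(\D) \oplus [A_0^* \Omega] .
\end{equation}
Let $P$ and $P_\D$ be the projections onto $H^2$ and $L^2(\D)$, so that
$P_\D y \Omega = \Phi(y) \Omega$.

The maps $\sigma_t$ commute with $\Phi$, and $\sigma_t(A) = A$ by the main
theorem of \cite{JOS}. For an entire analytic element $y$ we have
$y \Omega = \Omega \sigma_{i/2}(y)$. Gaussian smoothing therefore gives
$[X \Omega] = [\Omega X]$ for $X = A, A_0, \D$. In particular
$H^2 A \subset H^2$ and $H^2 A_0 \subset H^2_0$. It follows that
\begin{equation} \label{memb}
A = \{ y \in M : y \Omega \in H^2 \} .
\end{equation}
Indeed if $y \Omega \in H^2$, then $y$ leaves $[\Omega A]$ and
$[\Omega A_0]$ invariant. So $A y A_0 \Omega$ and $A_0 y A \Omega$ lie in
$H^2_0$, and $y \in A_{\max} = A$.

Let $\cK$ be a separable Hilbert space. Write
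$\bM = M \bar{\otimes} B(\cK)$, and let $\bA$ be the weak* closed algebra
of those elements of $\bM$ whose matrix entries belong to $A$. It contains
$1 \otimes B(\cK)$. We keep the symbols $\Phi, P, P_\D$ for the
amplifications of these maps; $\Phi$ is multiplicative on $\bA$.
A {\em normalized factor} for a positive invertible $h \in \bM$ is an
element $c$ with
$$c \in \bA, \qquad c^* h \in \bA, \qquad c^* h c = 1, \qquad \Phi(c) \geq 0 .$$
This applies in particular to $h \in M$, with $\cK = {\mathbb C}$.
The first lemma is the partial factorization theorem of \cite{JS}. We
include a proof, since we need the estimate in it.

\begin{lemma} \label{part}
Every positive invertible $h \in M$ has a normalized factor $c$ with
$\Phi(c)^2 \geq \Phi(h)^{-1}$.
\end{lemma}

\begin{proof}
The Toeplitz operator $\cT_h = P h|_{H^2}$ is positive and invertible. The
compression of $\cT_h^{-1}$ to $L^2(\D)$ commutes with the right action of
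$\D$, so it is left multiplication by $d^2$ for a positive invertible
$d \in \D$. The compression of an inverse dominates the inverse of the
compression, so $d^2 \geq \Phi(h)^{-1}$. Let
$\xi = \cT_h^{-1} d^{-1} \Omega$. Then $P_\D \xi = d \Omega$, and for
$y \in A$,
$$\langle h^{1/2} \xi y , h^{1/2} \xi \rangle
= \langle \xi y , d^{-1} \Omega \rangle
= \langle d \Omega \Phi(y) , d^{-1} \Omega \rangle
= \langle \Omega y , \Omega \rangle .$$
Both ends are normal positive functionals of $y$, so they agree on $M$.
Hence $\Omega y \mapsto h^{1/2} \xi y$ extends to an isometry $u \in M$.
Set $c = h^{-1/2} u$. Then $c^* h c = 1$ and $c \Omega = \xi$, so that
$c \in A$ by \eqref{memb}, and $\Phi(c) = d$. Since
$P h c \Omega = d^{-1} \Omega$ we have $h c \Omega \in [A^* \Omega]$. Thus
$hc \in A^*$, by \eqref{memb} for $A^*$.
\end{proof}

\begin{lemma} \label{cont}
Let $h_n, h \in \bM$ be positive and invertible, with normalized factors
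$c_n, c$. If $h_n \to h$ strongly and
$\sup_n \Vert h_n^{\pm 1} \Vert < \infty$, then $c_n \to c$ strongly.
In particular, normalized factors are unique.
\end{lemma}

\begin{proof}
Put $a = c^* h$ and $d = \Phi(c) \geq 0$. Since $\Phi(a) d = 1$, the
element $d$ is invertible and $\Phi(a) = d^{-1}$. For
$\xi \in L^2(\D) \otimes \cK$ we have
$\cT_h c \xi = P a^* \xi = d^{-1} \xi$. So on this subspace,
$$c = \cT_h^{-1} d^{-1} , \qquad d^2 = P_\D \cT_h^{-1} .$$
The same formulae hold for $h_n$, and $\cT_{h_n}^{-1} \to \cT_h^{-1}$
strongly. By strong continuity of the functional calculus,
$c_n \xi \to c \xi$ for all such $\xi$. These vectors form a cyclic set
for $\bM'$, and $\Vert c_n \Vert^2 \leq \Vert h_n^{-1} \Vert$.
\end{proof}

Next comes a version of Forelli's lemma \cite{For}. Note that the $y_n$
need not be uniformly bounded.

\begin{lemma} \label{for}
If $y_n \in M_+$ and $\varphi(y_n) \to 0$, then there are contractions
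$g_n \in A$ with $g_n \to 1$ strong* and
$g_n^* y_n g_n = 1 - g_n^* g_n$. The same holds with $A^*$ in place of $A$.
\end{lemma}

\begin{proof}
Let $g_n$ be the normalized factor for $1 + y_n$. It satisfies the
identity, so it is a contraction. Moreover
$\Phi(g_n) \geq \Phi(g_n)^2 \geq (1 + \Phi(y_n))^{-1} \geq 1 - \Phi(y_n)$.
So $\varphi(g_n) \to 1$, whence $g_n \Omega \to \Omega$ and
$g_n^* \Omega \to \Omega$.
\end{proof}

The following lemma replaces the quasicentral approximate units of the
compact operators. It combines the convexity argument of \cite{Aext} with
an Egorov-type construction, and with a form of the F.\ and M.\ Riesz
theorem (cf.\ \cite{BLU}). Call a bounded sequence $(y_n)$ in $M$
{\em rapid} if $\sum_n 2^n \varphi(y_n^* y_n) < \infty$. Every strongly
null sequence has a rapid subsequence.

\begin{lemma} \label{cut}
\begin{itemize}
\item[(1)] Let $(y_n)$ be rapid, let ${\mathcal S} \subset M$ be finite,
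and let $\epsilon > 0$. There is an $e \in M$ with $0 \leq e \leq 1$ and
$\lim_n \Vert y_n e \Vert = 0$, such that
$$\varphi(1-e) < \epsilon, \qquad \dist(e,A) < \epsilon, \qquad
\Vert ew - we \Vert < \epsilon \quad (w \in {\mathcal S}) .$$
\item[(2)] Let $(y_n^*)$ be rapid, and let $0 < \epsilon_n \to 0$. There
are $e_n \in M$ with $0 \leq e_n \leq 1$, $\varphi(1 - e_n) < \epsilon_n$
and $\dist(e_n,A) < \epsilon_n$, such that the elements $z_n = e_n y_n$
satisfy $\lim_m \Vert z_m^* z_n \Vert = 0$ for each $n$. Consequently
$\sum_{m \neq n} \Vert z_m^* z_n \Vert$ can be made arbitrarily small by
passing to a subsequence.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Let $z \in M^{**}$ be the central projection which supports the normal
functionals. We first show that $z$ annihilates $A^\perp$. Let
$\psi \in M^*$ vanish on $A$, with normal part $\psi_{\rm nor}$ and
singular part $\psi_{\rm sin}$. The latter is a linear combination of four
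singular positive functionals. By \cite[Theorem III.3.8]{Tak} applied to
their sum, and a maximality argument, there are projections $p_n$ with
$\varphi(p_n) \leq n^{-2}$ such that all four vanish at $1 - p_n$. Apply
Lemma \ref{for} to $(n p_n)$. Then $\Vert p_n g_n \Vert^2 \leq 1/n$, so
$\psi_{\rm sin}(g_n) = \psi_{\rm sin}(p_n g_n) \to 0$. Thus
$z(\psi) = \psi_{\rm nor}(1) = \lim_n \psi(g_n) = 0$.

Let ${\mathcal C}$ be the convex set of positive contractions $e$ with
$\Vert y_n e \Vert \to 0$. For $t > 0$ let $r_t$ be the decreasing strong
limit, as $m \to \infty$, of $(1 + t \sum_{n \leq m} 2^n y_n^* y_n)^{-1}$.
Then
$$\varphi(1 - r_t) \leq t \sum_n 2^n \varphi(y_n^* y_n) , \qquad
y_n r_t y_n^* \leq (t 2^n)^{-1} .$$
So $r_t^{1/2} w r_t^{1/2} \in {\mathcal C}$ whenever $0 \leq w \leq 1$. By
Kaplansky's theorem, $z r_t$ is in the weak* closure of ${\mathcal C}$ in
$M^{**}$. Letting $t \to 0$, so is $z$. If $e_i \to z$ weak* with
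$e_i \in {\mathcal C}$, then
$$\big( \varphi(1 - e_i) , \; e_i + A , \;
(e_i w - w e_i)_{w \in {\mathcal S}} \big) \to 0$$
weakly in the Banach space
${\mathbb C} \oplus M/A \oplus M^{\mathcal S}$. Now apply Mazur's theorem.

(2) Obtain $e_n$ from (1), applied to $(y_m^*)$, $\{ y_n \}$ and
$\epsilon_n$. Then
$\Vert z_m^* z_n \Vert \leq
(\Vert y_m^* e_n \Vert + \epsilon_m) \Vert y_n \Vert$.
\end{proof}

Observe that by making $\varphi(1-e)$ small we may place $e$ in any given
strong neighborhood of $1$.

We shall need three published facts about a finite subdiagonal algebra
$B$, with expectation $\Psi$. It is maximal subdiagonal \cite{E}. It has
factorization \cite[Theorem 4.2.1]{AIOA}. Finally, there is a universal
constant $C_0$ such that
\begin{equation} \label{riesz}
\Vert y \Vert_r \leq C_0 \, r \, \Vert y + w^* \Vert_r ,
\qquad y \in B_0, \; w \in B, \; 2 \leq r < \infty ,
\end{equation}
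for the norms given by the trace \cite{Ran} (see also
\cite[Section 8]{PX}). The normalization of the trace is irrelevant here.

\begin{lemma} \label{lip}
Let $B$ be a finite subdiagonal algebra, and let $b_1, b_2 \in B^{-1}$
satisfy $\Psi(b_j) \geq 0$ and $\Vert b_j^{\pm 1} \Vert \leq \kappa$.
Then for $2 \leq r < \infty$,
$$\Vert b_1 - b_2 \Vert_r \leq
C(\kappa) \, r \, \Vert b_1^* b_1 - b_2^* b_2 \Vert_r ,$$
where $C(\kappa)$ depends only on $\kappa$.
\end{lemma}

\begin{proof}
Let $\nu$ be the norm on the right, and put $w = b_1 b_2^{-1}$ and
$d_j = \Psi(b_j) \geq \kappa^{-1}$. The element
$$w - (w^{-1})^* = (b_1^*)^{-1} (b_1^* b_1 - b_2^* b_2) b_2^{-1}$$
has $r$-norm at most $\kappa^2 \nu$. By \eqref{riesz},
$\Vert w - \Psi(w) \Vert_r \leq C_0 r \kappa^2 \nu$. The image of the
displayed element under $\Psi$ is $d_1^{-1} (d_1^2 - d_2^2) d_2^{-1}$, so
$\Vert d_1^2 - d_2^2 \Vert_r \leq \kappa^4 \nu$. From
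$$d_1 - d_2 = \int_0^\infty \exp(-t d_1) (d_1^2 - d_2^2) \exp(-t d_2) \, dt$$
we get $\Vert \Psi(w) - 1 \Vert_r
= \Vert (d_1 - d_2) d_2^{-1} \Vert_r \leq \kappa^6 \nu$. It remains to
note that $b_1 - b_2 = (w-1) b_2$.
\end{proof}

\section{Arveson's factorization revisited}

In this section and the next we fix a positive invertible $h \in M$, with
normalized factor $c$. Put
$$x = h^{1/2}, \qquad a = c^* h, \qquad u = xc, \qquad q = 1 - ca,
\qquad p = 1 - u u^* ,$$
and let $\kappa = \max \{ \Vert x \Vert, \Vert x^{-1} \Vert \}$. Then $u$
is an isometry with $u^* = a x^{-1}$, and $q$ is an idempotent in $A$ with
$aq = 0$. The projection $p$ equals $x q x^{-1}$.

By a {\em system} we mean a finite family of pairs
$(v_i, w_i) \in A x^{-1} \times x A$. To a system we attach the three
positive operators
$$\alpha = \sum_i v_i^* v_i , \qquad \beta = \sum_i |v_i - w_i^*|^2 ,
\qquad \gamma = \sum_i v_i v_i^* .$$
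The triples $(\alpha,\beta,\gamma)$ so obtained form a convex cone. The
goal of this section is the following.

\begin{proposition} \label{sys}
For every weak* open neighborhood $\cU$ of $(p,0)$ in $M \oplus M$, there
is a sequence of systems with $(\alpha_n,\beta_n) \in \cU$,
$\sup_n \Vert \gamma_n \Vert < \infty$ and $\varphi(\gamma_n) \to 0$.
\end{proposition}

We begin by recalling the continuous core (see \cite[Chapter II]{Terp}).
Take $\cK = L^2(\R)$, and let $N \subset \bM$ be the von Neumann algebra
generated by the operators
$$(\pi(y) \xi)(t) = \sigma_{-t}(y) \xi(t) , \qquad
(\lambda_s \xi)(t) = \xi(t-s) , \qquad y \in M, \; s \in \R .$$
Write $\lambda_s = \exp(is\Lambda)$. Let $\theta_s$ be conjugation by the
operator of multiplication by $\exp(-ist)$. It preserves $\bA$ and
commutes with $\Phi$. On $N$ it is the dual action: it fixes $\pi(M)$, and
$\theta_s(f(\Lambda)) = f(\Lambda - s)$. In computations inside $N$ we
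write $y$ for $\pi(y)$, which should not be confused with $y \otimes 1$.
The formula
$$T(Y) = \int_\R \theta_s(Y) \, ds , \qquad Y \in N_+ ,$$
defines a normal operator valued weight from $N$ to $M$, with
$T(f(\Lambda)) = \int f$. Put $\hf = \varphi \circ T$ and
$\Vert Y \Vert_{\hf} = \hf(Y^* Y)^{1/2}$. Then
$\tau = \hf(\exp(-\Lambda) \, \cdot \,)$ is a faithful normal semifinite
trace on $N$, and $\tau(f(\Lambda)) = \int f(s) \exp(-s) \, ds$. Let $E_r$
be the spectral projection of $\Lambda$ for $[-r,r]$. Thus $T(E_r) = 2r$
and $\tau(E_r) \leq \exp(r)$.

Let $\hA = N \cap \bA$. Since $A$ is $\sigma$-invariant, $\hA$ contains
$\pi(A) \lambda_s$ for all $s$, so $\hA + \hA^*$ is weak* dense in $N$. We
have $\Phi(\pi(y) \lambda_s) = \pi(\Phi(y)) \lambda_s$. So $\Phi$ restricts
to a faithful normal expectation of $N$ onto the algebra generated by
$\pi(\D)$ and the $\lambda_s$. That algebra equals $\hA \cap \hA^*$,
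because multiplicativity gives $\Phi(|Y - \Phi(Y)|^2) = 0$ for
$Y \in \hA \cap \hA^*$. The expectation commutes with $\theta$ and fixes
the functions of $\Lambda$, so it preserves $\hf$ and $\tau$. Hence
$E_r \hA E_r$ is a finite subdiagonal algebra in $E_r N E_r$.

Let $\varrho(s) = \min \{ 1, (2 - |s|)_+ \}$, and for integers $n \geq 3$
define
$$h_n = 1 + \varrho(\Lambda/n) (h-1) \varrho(\Lambda/n) .$$
Then $\kappa^{-2} \leq h_n \leq \kappa^2$ and
$h_n - 1 \in E_{2n} N E_{2n}$. By Arveson's theorem in this corner,
$h_n = a_n^* a_n$ with $a_n \in \hA^{-1}$ and
$a_n - 1 \in E_{2n} N E_{2n}$. Multiplying on the left by a unitary from
the diagonal, we arrange that $\Phi(a_n) \geq 0$. Then $c_n = a_n^{-1}$ is
the normalized factor for $h_n$. Set
$$G_{n,1} = (2n)^{-1/2} a_n E_n \in \hA , \qquad
G_{n,2} = (2n)^{-1/2} c_n^* E_n \in \hA^* .$$
Note that $T(G_{n,j}^* G_{n,j}) \leq \kappa^2$.

\begin{lemma} \label{lim}
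The $2 \times 2$ matrices $\Gamma_n = [T(G_{n,j}^* G_{n,k})]_{j,k}$
converge weak* to
$$\Gamma = \begin{bmatrix} h & 1 \\ 1 & h^{-1} \end{bmatrix} .$$
The operators $X_n = T(G_{n,1} q q^* G_{n,1}^*)$ are uniformly bounded,
and $\varphi(X_n) \to 0$.
\end{lemma}

\begin{proof}
Suppose that $Y_n \in N$ satisfy $0 \leq Y_n \leq C E_{2n}$ for a constant
$C$, and that $\theta_{-ns}(Y_n) \to Y(s)$ weak* for almost all
$s \in (-2,2)$. We claim that
\begin{equation} \label{blow}
\frac{1}{n} T(Y_n) = \int_\R \theta_{-ns}(Y_n) \, ds
\; \to \; \int_{-2}^2 Y(s) \, ds \qquad \text{weak*} .
\end{equation}
Dominated convergence takes care of $|s| < 2$. On that interval
$\theta_{-ns}(E_{2n}) \to 1$ strongly, while
$\int_\R \theta_{-ns}(E_{2n}) \, ds = 4$. So
$\int_{|s| > 2} \theta_{-ns}(E_{2n}) \, ds \to 0$ weak*, which proves the
claim.

Now $\theta_{-ns}(E_n)$ tends strongly to $1$ if $|s| < 1$, and to $0$ if
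$|s| > 1$. Also $\theta_{-ns}(h_n)$ tends strongly to
$h(s) = 1 + \varrho(s)^2 (h-1)$, which equals $h$ for $|s| < 1$. Taking
$Y_n = E_n h_n^{\pm 1} E_n$ in \eqref{blow} gives the diagonal entries of
$\Gamma$. The other entries of $\Gamma_n$ equal $T(E_n)/2n = 1$.

Let $c(s) \in A$ be the normalized factor for $h(s)$. Then $\pi(c(s))$ is
the normalized factor for $\pi(h(s))$ in $\bM$. By Lemma \ref{cont},
$$\theta_{-ns}(a_n^*) = \theta_{-ns}(h_n) \theta_{-ns}(c_n) \to h(s) c(s)
\qquad \text{strongly} .$$
For $|s| < 1$ this limit is $a^*$, and $q^* a^* = 0$. So
$\theta_{-ns}(q^* E_n a_n^*) \to 0$ strongly whenever $|s| \neq 1$. Since
$a_n$ commutes with $E_{2n}$, the operator
$Y_n = a_n E_n q q^* E_n a_n^*$ is at most
$\kappa^2 \Vert q \Vert^2 E_{2n}$. As $X_n = T(Y_n)/2n$, this bound and
\eqref{blow} give both assertions about $X_n$.
\end{proof}

The key estimate is the next one, whose point is that the constant does
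not depend on $n$.

\begin{lemma} \label{equi}
There is a constant $C$, depending only on $\kappa$, such that
$$\Vert \theta_s(G_{n,j}) - G_{n,j} \Vert_{\hf}^2 \leq C |s| ,
\qquad s \in \R, \; n \geq 3, \; j = 1, 2 .$$
\end{lemma}

\begin{proof}
Since $\Vert G_{n,j} \Vert_{\hf} \leq \kappa$ and $\hf$ is
$\theta$-invariant, we may suppose that $|s| \leq 1$. Then $a_n - 1$ and
$\theta_s(a_n) - 1$ lie in $E_{3n} N E_{3n}$. As $\varrho$ is
$1$-Lipschitz, $\Vert \theta_s(h_n) - h_n \Vert \leq 2 \kappa^2 |s|/n$.
Hence in $L^n(N,\tau)$,
$$\Vert \theta_s(h_n) - h_n \Vert_n \leq
\frac{2 \kappa^2 |s|}{n} \, \tau(E_{3n})^{1/n}
\leq \frac{2 \exp(3) \kappa^2 |s|}{n} .$$
Lemma \ref{lip}, for $B = E_{3n} \hA E_{3n}$ and $r = n$, yields
$\Vert \theta_s(a_n) - a_n \Vert_n \leq C_1 |s|$, where $C_1$ depends only
on $\kappa$. Taking inverses and adjoints,
$\Vert \theta_s(c_n^*) - c_n^* \Vert_n \leq \kappa^2 C_1 |s|$.

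Define $m$ by $1/m = 1 - 2/n$. For $Y \in E_{3n} N E_{3n}$, H\"older's
inequality gives
\begin{align*}
\Vert Y E_n \Vert_{\hf}^2 = \tau(Y^* Y E_n \exp(\Lambda))
& \leq \Vert Y \Vert_n^2 \Big( \int_{-n}^n \exp((m-1)t) \, dt \Big)^{1/m} \\
& \leq 2n \exp(2) \, \Vert Y \Vert_n^2 .
\end{align*}
Finally, for $b = a_n$ or $b = c_n^*$ write
$$\theta_s(b E_n) - b E_n =
(\theta_s(b) - b) E_n + \theta_s(b) (\theta_s(E_n) - E_n) .$$
By the above, the first term has squared norm at most a constant times
$n s^2$. The second has squared norm at most $2 \kappa^2 |s|$. Divide by
$2n$.
\end{proof}

Fix a probability density $\mu$ in the Schwartz class whose Fourier
transform $\widehat{\mu}$ is supported in $[-1,1]$. For $L > 0$ and
$Y \in \bM$ put
$$Y_L = \int_\R \theta_{s/L}(Y) \mu(s) \, ds .$$
This normal unital completely positive map preserves $N$ and $\hA$, and is
a $\pi(M)$-bimodule map. By the Kadison-Schwarz inequality, for $Y \in N$,
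\begin{equation} \label{ks}
T(Y_L^* Y_L) \leq T(Y^* Y) , \qquad T(Y_L Y_L^*) \leq T(Y Y^*) .
\end{equation}
Let $\chi_I$ denote multiplication by the indicator function of
$I \subset \R$. Then
\begin{equation} \label{prop}
Y_L \chi_{[0,1]} = \chi_{[-L,L+1]} Y_L \chi_{[0,1]} .
\end{equation}
Indeed if $Y$ is an integral operator, then passing to $Y_L$ multiplies
its kernel by $\widehat{\mu}((t-t')/L)$, and such operators are weak*
dense in $\bM$.

We return from $N$ to $M$ by taking matrix entries with respect to a fixed
orthonormal basis of $\cK$. Given $0 < \eta \leq 1$ and $Y \in N$, let
$(Y^{(i)})_{i \in {\mathbb N}^2}$ be the entries of
$(2\pi/\eta)^{1/2} \, Y \chi_{[0,\eta]}$. They belong to $A$ if
$Y \in \hA$, and to $A^*$ if $Y \in \hA^*$. Write
$m_\eta = \eta^{-1} \int_0^\eta \sigma_{-t} \, dt$.

\begin{lemma} \label{coef}
Let $X, Y \in N$.
\begin{itemize}
\item[(1)] If $T(X^*X)$ and $T(Y^*Y)$ are bounded, then
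$\sum_i (X^{(i)})^* Y^{(i)} = m_\eta(T(X^* Y))$.
\item[(2)] If $T(YY^*)$ is bounded and $Z = Y_L$, then
$$\sum_i Z^{(i)} (Z^{(i)})^* \leq
\frac{1}{\eta} \int_{-L}^{L+1} \sigma_{-t}(T(YY^*)) \, dt .$$
\end{itemize}
\end{lemma}

\begin{proof}
Let $W \in N_+$ with $T(W)$ bounded, and let $I$ be a bounded interval. We
claim that
\begin{equation} \label{ptr}
(\id \otimes \Tr)(\chi_I W \chi_I) =
\frac{1}{2\pi} \int_I \sigma_{-t}(T(W)) \, dt .
\end{equation}
Let $\omega$ be a normal state of $M$, and put
$W_\omega = (\omega \otimes \id)(\chi_I W \chi_I) \in B(\cK)_+$. Since
$\theta$ fixes $\chi_I$, the operator $\int \theta_s(W_\omega) \, ds$ is
multiplication by the function $g$ which equals
$\omega(\sigma_{-t}(T(W)))$ on $I$ and vanishes elsewhere. Let
$k \in B(\cK)$ be the spectral projection of $\Lambda$ for $[0,1]$. As
$\int \theta_{-s}(k) \, ds = 1$, we have
$$\Tr(W_\omega) = \int_\R \Tr(\theta_{-s}(k) W_\omega \theta_{-s}(k)) \, ds
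= \int_\R \Tr(k \theta_s(W_\omega) k) \, ds = \Tr(k g k) .$$
The last number is the squared Hilbert-Schmidt norm of $g^{1/2} k$, which
is $\frac{1}{2\pi} \int g$ by Plancherel's theorem. This proves
\eqref{ptr}.

Taking $W = Y^*Y$ and $I = [0,\eta]$ gives (1) for $X = Y$, and the
general case follows by polarization. For (2) let $I = [-L,L+1]$. By
\eqref{prop}, $Z \chi_{[0,\eta]} Z^* \leq \chi_I Z Z^* \chi_I$. Now use
\eqref{ptr} and \eqref{ks}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sys}]
Given $\eta$, $L$ and $n$, put
$$Z = (G_{n,1})_L \, q , \quad W = (G_{n,2})_L \, q^* , \qquad
v_i = Z^{(i)} x^{-1} , \quad w_i = x (W^{(i)})^* .$$
Then $v_i \in A x^{-1}$ and $w_i \in xA$. We compute the sums
$\alpha, \beta, \gamma$ for this countable family.

Let $Q = \diag(q,q^*)$. For $\Gamma' \in M_2(M)$ let
$\Gamma'' = m_\eta(Q^* \Gamma' Q)$, with $m_\eta$ applied entrywise, and
set
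$$\Xi_\eta(\Gamma') = \left( x^{-1} \Gamma''_{11} x^{-1} , \;
\begin{bmatrix} x^{-1} & -x \end{bmatrix} \Gamma''
\begin{bmatrix} x^{-1} \\ -x \end{bmatrix} \right) .$$
The map $\Xi_\eta$ is linear and weak* continuous. By Lemma \ref{coef} (1),
$$(\alpha,\beta) = \Xi_\eta(\Gamma_{n,L}) , \qquad \text{where }
\Gamma_{n,L} = \big[ T( (G_{n,j})_L^* (G_{n,k})_L ) \big]_{j,k} .$$
Since $p = x q x^{-1}$ is a projection, we have
$$x^{-1} q^* h q x^{-1} = x^{-1} q^* x = x q h^{-1} q^* x = p .$$
Hence $\Xi_\eta(\Gamma) \to (p,0)$ weak* as $\eta \to 0$. Fix $\eta$ with
$\Xi_\eta(\Gamma) \in \cU$.

By Lemma \ref{equi} and convexity,
$$\Vert (G_{n,j})_L - G_{n,j} \Vert_{\hf}^2 \leq
\frac{C}{L} \int_\R |s| \mu(s) \, ds .$$
For contractions $y_1', y_2' \in M'$ the Cauchy-Schwarz inequality gives
$$|\langle T(X^* Y) y_1' \Omega , y_2' \Omega \rangle| \leq
\Vert X \Vert_{\hf} \Vert Y \Vert_{\hf} .$$
The matrices $\Gamma_{n,L}$ are uniformly bounded by \eqref{ks}, and
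$M' \Omega$ is dense. So $\Gamma_{n,L} - \Gamma_n \to 0$ weak* as
$L \to \infty$, uniformly in $n$. By Lemma \ref{lim} we may therefore fix
$L$ so that $\Xi_\eta(\Gamma_{n,L}) \in \cU$ for all large $n$.

Since $Z = (G_{n,1} q)_L$, Lemma \ref{coef} (2) gives
$$\gamma \leq \frac{\kappa^2}{\eta} \int_{-L}^{L+1} \sigma_{-t}(X_n) \, dt .$$
Here $\eta$ and $L$ are fixed. By Lemma \ref{lim} the right side is
bounded independently of $n$, and its value under $\varphi$ tends to $0$.
For each large $n$, keep a finite subfamily so large that its pair
$(\alpha,\beta)$ is still in $\cU$. This can only decrease $\gamma$.
\end{proof}

\section{Absorption of the defect projection}

We keep the notation $h, x, u, p$ from the start of Section 3. Consider
the weak* closed spaces
$$A_{11} = A, \qquad A_{12} = A x^{-1}, \qquad A_{21} = xA, \qquad
A_{22} = x A x^{-1} ,$$
which satisfy $A_{ij} A_{jk} \subset A_{ik}$. Let $Y$ be a bounded
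rectangular matrix over $M$, of finite or countable size. Define
$\delta_{ij}(Y)$ to be the larger of two numbers: the distance from $Y$ to
the bounded matrices over $A_{ij}$, and the distance from $Y^*$ to the
bounded matrices over $A_{ji}$. Then $\delta_{ij}$ is a weak* lower
semicontinuous seminorm dominated by the norm, and
$\delta_{ji}(Y^*) = \delta_{ij}(Y)$. Multiplying approximants shows that
\begin{equation} \label{leib}
1 + \delta_{ik}(YZ) \leq (1 + \delta_{ij}(Y)) (1 + \delta_{jk}(Z)) ,
\qquad \Vert Y \Vert, \Vert Z \Vert \leq 1 .
\end{equation}
We have $\delta_{12}(u^*) = 0$ and $\delta_{22}(p) = 0$, and scalar
matrices have $\delta_{11} = \delta_{22} = 0$. Our aim is to find a
{\em unitary} with small $\delta_{12}$.

Two observations about a positive contraction $e \in M$ will be used.
First, $\delta_{22}(e)$ is small if $\dist(e,A)$ and
$\Vert ex - xe \Vert$ are small. Second, $\delta_{22}(e^{1/2})$ is small
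if $\delta_{22}(e)$ is, by \eqref{leib} and polynomial approximation.

\begin{proposition} \label{single}
There is a bounded sequence $(s_n)$ in $Mp$ such that
$\delta_{12}(s_n) \to 0$, and such that $s_n^* s_n \to p$ and
$s_n^* \to 0$ strongly.
\end{proposition}

\begin{proof}
{\em Step 1: making $\gamma$ small in norm.} Let $\cU$ be a convex weak*
open neighborhood of $(p,0)$. Take systems as in Proposition \ref{sys},
with $\Vert \gamma_n \Vert \leq K$ say. We may assume that
$(\gamma_n^{1/2})$ is rapid. Apply Lemma \ref{cut} (2) to this sequence,
so that $z_n = e_n \gamma_n^{1/2}$, and pick $g_n \in A$ with
$\Vert g_n - e_n \Vert < \epsilon_n$. Replace each pair $(v_i,w_i)$ of the
$n$th system by $(g_n v_i, w_i g_n)$. This gives a new system, whose third
operator is $g_n \gamma_n g_n^*$. Each system is finite, so if the
$\epsilon_n$ are small enough then the new pairs $(\alpha_n,\beta_n)$
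remain in $\cU$, and
$\sum_n \Vert g_n \gamma_n g_n^* - z_n z_n^* \Vert \leq 1$. Pass to a
subsequence with $\sum_{j \neq k} \Vert z_j^* z_k \Vert \leq 1$. Then
$$\Big\Vert \sum_{n \leq m} z_n z_n^* \Big\Vert =
\big\Vert [z_j^* z_k]_{j,k \leq m} \big\Vert \leq K + 1 .$$
Averaging the first $m$ new triples gives a system with
$(\alpha,\beta) \in \cU$ and $\Vert \gamma \Vert \leq (K+2)/m$.

Thus for each $\epsilon > 0$, the point $(p,0)$ lies in the weak* closure
of the set of pairs $(\alpha,\beta)$ coming from systems with
$\Vert \gamma \Vert \leq \epsilon$. This set is convex, so $(p,0)$ lies in
its strong closure.

\smallskip

{\em Step 2: random sums.} Given a system, let $\zeta_i$ be independent
random variables uniformly distributed on the unit circle. Put
$v = \sum_i \zeta_i v_i$ and $w = \sum_i \bar{\zeta}_i w_i$. The variables
$\bar{\zeta}_i \zeta_j$ with $i \neq j$ are orthonormal, so for
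$\xi \in \cH$,
$${\mathbb E} \Vert (v^* v - \alpha) \xi \Vert^2 =
\sum_{i \neq j} \Vert v_i^* v_j \xi \Vert^2 \leq
\Vert \gamma \Vert \langle \alpha \xi, \xi \rangle .$$
Similarly
${\mathbb E} \Vert (v - w^*) \xi \Vert^2 = \langle \beta \xi, \xi \rangle$
and ${\mathbb E} \Vert v^* \xi \Vert^2 = \langle \gamma \xi, \xi \rangle$.
By Step 1 there are therefore sequences, which we now denote by
$v_n \in A_{12}$ and $w_n \in A_{21}$, such that
$$(v_n^* v_n - p) \xi \to 0, \qquad (v_n - w_n^*) \xi \to 0, \qquad
v_n^* \xi \to 0$$
for both $\xi = x \Omega$ and $\xi = x^{-1} \Omega$. These sequences may
be unbounded.

\smallskip

{\em Step 3: analytic truncation.} Let
$y_n = |v_n^* v_n - p| + |v_n - w_n^*|^2$. For all $\xi \in \cH$,
\begin{equation} \label{dom}
\max \{ \Vert v_n \xi \Vert , \Vert w_n^* \xi \Vert \} \leq
\Vert \xi \Vert + 2 \Vert y_n^{1/2} \xi \Vert .
\end{equation}
By Step 2, $\varphi(x y_n x) \to 0$ and
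$\varphi(x^{-1} y_n x^{-1}) \to 0$. Lemma \ref{for} provides $g_n \in A$
for the first of these sequences, and $g_n' \in A^*$ for the second. Put
$k_n = x g_n x^{-1}$ and $l_n = x^{-1} g_n' x$. These are bounded
sequences tending strong* to $1$, and
$$k_n^* y_n k_n = x^{-1} (1 - |g_n|^2) x^{-1} , \qquad
l_n^* y_n l_n = x (1 - |g_n'|^2) x .$$
So $(y_n^{1/2} k_n)$ and $(y_n^{1/2} l_n)$ are bounded and strongly null.
By \eqref{dom}, the sequences
$$\tilde{v}_n = v_n k_n \in A_{12} , \qquad
\tilde{w}_n = l_n^* w_n \in A_{21}$$
are bounded.

Let $\xi$ be the separating vector $x \Omega$. Applying \eqref{dom} to
$(k_n - 1) \xi$ and $(l_n - 1) \xi$, we find that
$(\tilde{v}_n - v_n) \xi \to 0$ and $(\tilde{w}_n^* - w_n^*) \xi \to 0$.
Hence $\tilde{v}_n - \tilde{w}_n^* \to 0$ strongly. Since
$\tilde{v}_n^* \xi = k_n^* v_n^* \xi \to 0$, also $\tilde{v}_n^* \to 0$
strongly. Finally $-y_n \leq v_n^* v_n - p \leq y_n$, so
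$v_n^* v_n - p = y_n^{1/2} t_n y_n^{1/2}$ for contractions $t_n$. Therefore
$$\tilde{v}_n^* \tilde{v}_n = k_n^* p k_n +
(y_n^{1/2} k_n)^* t_n (y_n^{1/2} k_n) \to p \qquad \text{strongly} .$$

\smallskip

{\em Step 4: passing to the norm.} We may assume that
$(\tilde{v}_n - \tilde{w}_n^*)$ is rapid. Apply Lemma \ref{cut} (1) to it,
with ${\mathcal S} = \{ x \}$ and $\epsilon = 1/j$. We obtain positive
contractions $e_j \to 1$ strongly with $\delta_{22}(e_j) \to 0$, and
indices $n_1 < n_2 < \cdots$ with
$\Vert (\tilde{v}_{n_j} - \tilde{w}_{n_j}^*) e_j \Vert \to 0$. Set
$s_j = \tilde{v}_{n_j} e_j p$. Then $\dist(s_j, A_{12}) \to 0$. Also
$\Vert s_j^* - p e_j \tilde{w}_{n_j} \Vert \to 0$, so that
$\dist(s_j^*, A_{21}) \to 0$. The two strong limits follow from Step 3.
\end{proof}

\begin{proposition} \label{row}
For every $\epsilon > 0$ there is a row $V = [t_1 \; t_2 \; \cdots]$ over
$M$ with $V^* V = \diag(p,p,\ldots)$ and $\delta_{12}(V) < \epsilon$.
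\end{proposition}

\begin{proof}
Take $(s_n)$ from Proposition \ref{single}, with $(s_n^*)$ rapid. Let
$0 < \epsilon < 1/4$. It is enough to achieve
$\delta_{12}(V) = O(\epsilon)$, with a constant depending only on
$\sup_n \Vert s_n \Vert$.

Replace $s_n$ by $e_n s_n$ as in Lemma \ref{cut} (2). If the $\epsilon_n$
there are small enough, then we still have $\delta_{12}(s_n) \to 0$ and
$s_n^* s_n \to p$ strongly. After passing to a subsequence,
\begin{equation} \label{sums}
\sum_n \delta_{12}(s_n) < \epsilon , \qquad
\sum_{m \neq n} \Vert s_m^* s_n \Vert < \epsilon ,
\end{equation}
and the sequence $y_n = s_n^* s_n - p \in pMp$ is rapid.

We next construct a partition of $p$. Put $r_0 = p$. Given $r_{j-1}$,
choose $e$ by Lemma \ref{cut} (1) for $(y_n)$ and
${\mathcal S} = \{ x \}$, and set
$$d_j = p e p , \qquad f_j = d_j^{1/2} r_{j-1} , \qquad
r_j = (p - d_j)^{1/2} r_{j-1} .$$
We take the tolerance in that lemma so small that
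$\Vert r_j \Omega \Vert < 2^{-j}$, and that the column
$C_j = [d_j^{1/2} \;\; (p - d_j)^{1/2}]^{\rm t}$ has
$\delta_{22}(C_j) < 2^{-j} \epsilon$. Since $y_n d_j = y_n e p$ and
$\Vert y_n f_j \Vert^2 \leq \Vert y_n d_j y_n \Vert$, we have
\begin{equation} \label{kill}
\lim_n \Vert y_n f_j \Vert = 0 , \qquad j \geq 1 .
\end{equation}
Now $\sum_{j \leq m} f_j^* f_j + r_m^* r_m = p$. So the infinite column
$F = [f_1 \; f_2 \; \cdots]^{\rm t}$ satisfies $F^* F = p$. It is the weak*
limit of the columns
$$[f_1 \; \cdots \; f_m \; r_m]^{\rm t} =
(1_{m-1} \oplus C_m) \cdots (1_1 \oplus C_2) \, C_1 ,$$
padded with zeros. By \eqref{leib} and lower semicontinuity,
$\delta_{22}(F) \leq \exp(\epsilon) - 1$.

By \eqref{kill} there is an injection $(i,j) \mapsto n(i,j)$ of
${\mathbb N}^2$ into ${\mathbb N}$ with
$\Vert y_{n(i,j)} f_j \Vert < 2^{-j} \epsilon$. Let $R$ be the row with
entries $s_{n(i,j)}$. By \eqref{sums}, $R$ is bounded, $R^* R$ is within
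$\epsilon$ of $\diag(p + y_{n(i,j)})$, and $\delta_{12}(R) \leq \epsilon$.
Let
$$W = R \, \diag(F,F,\ldots) ,$$
the row whose $i$th entry is $\sum_j s_{n(i,j)} f_j$. Then
$\delta_{12}(W) = O(\epsilon)$. Writing ${\mathbf p} = \diag(p,p,\ldots)$,
we have $W = W {\mathbf p}$ and
$$\Vert W^* W - {\mathbf p} \Vert \leq \epsilon +
\sup_i \sum_j \Vert f_j^* y_{n(i,j)} f_j \Vert \leq 2 \epsilon .$$
So the partial isometry $V$ in the polar decomposition of $W$ satisfies
$V^* V = {\mathbf p}$ and $\Vert V - W \Vert \leq 2 \epsilon$.
\end{proof}

\begin{theorem} \label{sfin}
Every maximal subdiagonal algebra in a $\sigma$-finite von Neumann algebra
is logmodular.
\end{theorem}

\begin{proof}
Let $h$ be as above, and let $V$ be as in Proposition \ref{row}. With
$\Sigma$ the scalar matrix of the unilateral shift, put
$$S = 1 + V (\Sigma - 1) V^* =
1 - \sum_i t_i t_i^* + \sum_i t_{i+1} t_i^* .$$
This is an isometry in $M$ with $S S^* = 1 - t_1 t_1^*$, and
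$\delta_{11}(S) = O(\epsilon)$ by \eqref{leib}. The partial isometry
$S u^*$ has initial projection $1 - p$ and final projection
$1 - t_1 t_1^*$. Hence
$$U = S u^* + t_1$$
is unitary, and $\delta_{12}(U) = O(\epsilon)$. So there are
$b, b' \in A$ with
$$\Vert b - U x \Vert = O(\epsilon) , \qquad
\Vert b' - x^{-1} U^* \Vert = O(\epsilon) ,$$
the constants depending only on $\kappa$. For small $\epsilon$ both $bb'$
and $b'b$ are close to $1$, hence invertible in $A$. Thus $b \in A^{-1}$,
and $\Vert b^* b - h \Vert = O(\epsilon)$.
\end{proof}

\section{Outers and the characterization of subdiagonal algebras}

We first remove the countability hypothesis.

\begin{lemma} \label{red}
Let $A$ be a maximal subdiagonal algebra in any von Neumann algebra $M$.
\begin{itemize}
\item[(1)] If $e$ is a $\sigma$-finite projection of $\D$, then $eMe$ is
$\sigma$-finite and $eAe$ is maximal subdiagonal in $eMe$.
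\item[(2)] For each selfadjoint $h \in M$ there are mutually orthogonal
$\sigma$-finite projections of $\D$ which commute with $h$ and have sum $1$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) A faithful normal state of $e \D e$, composed with $\Phi$, is faithful
on $eMe$. Clearly $eAe$ is subdiagonal in $eMe$.

Suppose that $B$ is any subdiagonal algebra in a $\sigma$-finite von
Neumann algebra. Then \eqref{dec} holds for both $B$ and $B_{\max}$, so
the corresponding summands coincide. Hence by \eqref{memb},
$\Phi(B_0 y) = \{ 0 \}$ implies that $y \in B_{\max}$.

Now let $y \in (eAe)_{\max}$ and $a_0 \in A_0$. Put
$d = \Phi(a_0 y) = de$. Then $d^* d = \Phi((e d^* a_0 e) y) = 0$, so that
$\Phi(A_0 y) = \{ 0 \}$. By the last paragraph, $y \in (fAf)_{\max}$ for
every $\sigma$-finite projection $f \geq e$ of $\D$. That is,
$f \Phi(A y A_0) f = f \Phi(A_0 y A) f = \{ 0 \}$. Letting $f$ increase to
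$1$ gives $y \in A_{\max} = A$.

(2) By Zorn's lemma it is enough to show that each nonzero projection
$f \in \D$ commuting with $h$ dominates a nonzero $\sigma$-finite
projection of $\D$ commuting with $h$. Start with any nonzero
$\sigma$-finite $e_0 \leq f$ in $\D$. Given $e_n$, the join of $e_n$ and
the left support of $h e_n$ is $\sigma$-finite in $M$, so it is the
support of a normal state. Let $e_{n+1}$ be the support of the restriction
of that state to $\D$. Then $e_n \leq e_{n+1} \leq f$ and
$h e_n = e_{n+1} h e_n$. The projection $\sup_n e_n$ is as required.
\end{proof}

\begin{theorem} \label{main}
Let $M$ be any von Neumann algebra, let $\Phi$ be a faithful normal
conditional expectation on $M$, and let $A$ be a weak* closed unital
subalgebra satisfying \eqref{mult}. The following are equivalent:
\begin{itemize}
\item[(i)] $A$ is maximal subdiagonal,
\item[(ii)] $A$ is logmodular,
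\item[(iii)] for each invertible $x \in M$ and $\epsilon > 0$, we have
$x = yb$ where $b \in A^{-1}$ and $y$ is within $\epsilon$ of a unitary of
$M$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) $\Rightarrow$ (ii) \ Let $h \in M$ with $h \geq 2 \epsilon > 0$, and
take projections $e_i$ as in Lemma \ref{red} (2). By Theorem \ref{sfin}
there are $b_i \in (e_i A e_i)^{-1}$ with
$\Vert b_i^* b_i - h e_i \Vert \leq \epsilon$. The $b_i$ and their inverses
are uniformly bounded. So $b = \sum_i b_i$ is in $A^{-1}$, and
$\Vert b^* b - h \Vert \leq \epsilon$.

(ii) $\Leftrightarrow$ (iii) \ For $b_n \in A^{-1}$ and
$y_n = x b_n^{-1}$, we have $b_n^* b_n \to x^* x$ in norm iff
$y_n^* y_n \to 1$ in norm. Since $y_n$ is invertible, the latter holds iff
its distance to the unitary group tends to $0$.

(ii) $\Rightarrow$ (i) \ Let $B$ be any algebra satisfying \eqref{mult}.
If $b \in B^{-1}$ then $\Phi(b)$ is invertible, so we can make $\Phi(b)$
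positive by multiplying $b$, on whichever side we like, by a unitary of
$\D$. We claim that if $b_n \in B^{-1}$, $\Phi(b_n) \geq 0$ and
$b_n^* b_n \to 1$ in norm, then $b_n^{-1} \to 1$ weak*. Indeed
$\Vert b_n^{\pm 1} \Vert \to 1$, which forces $\Phi(b_n) \to 1$ in norm.
Therefore
$$0 \leq \Phi(|b_n^{-1} - 1|^2) \leq
\Vert b_n^{-1} \Vert^2 - 2 \Phi(b_n)^{-1} + 1 \to 0$$
in norm. Since $\Phi$ is faithful and normal and the sequence is bounded,
$b_n^{-1} \to 1$ strongly, and the claim follows.

Let $k \in M$ be selfadjoint. For large $n$ choose $b_n \in A^{-1}$ with
$\Phi(b_n) \geq 0$ and $\Vert b_n^* b_n - 1 - k/n \Vert \leq n^{-2}$. By
the claim,
$$n \big( b_n - (b_n^{-1})^* \big) =
(b_n^{-1})^* \, n (b_n^* b_n - 1) \to k \qquad \text{weak*} .$$
The left side is in $A + A^*$, so $A$ is subdiagonal.

Finally let $y \in (A_{\max})^{-1}$, and choose $b_n \in A^{-1}$ with
$b_n^* b_n \to y^* y$. We may assume that $\Phi(y b_n^{-1}) \geq 0$. By the
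claim for $A_{\max}$ we have $b_n y^{-1} \to 1$ weak*, so $y \in A$. Since
$A_{\max}$ is spanned by its invertible elements, $A = A_{\max}$.
\end{proof}

{\bf Remark.} In no properly infinite $\sigma$-finite algebra can
`logmodular' be replaced by `has factorization'. Indeed by
\cite[Theorem 4.7]{Lar}, a nest algebra on a separable Hilbert space has
factorization only if the completion of its nest is countable. So for the
upper triangular algebra on $\ell^2({\mathbb Q})$, some $h$ has a
noninvertible normalized factor $c$. Now consider the upper triangular
matrices in $M \cong B(\ell^2({\mathbb Q})) \bar{\otimes} M$. The
normalized factor for $h \otimes 1$ is $c \otimes 1$. If
$h \otimes 1 = b^* b$ with $b \in A^{-1}$ and $\Phi(b) \geq 0$, then
$c \otimes 1 = b^{-1}$ by uniqueness, which is impossible.

\medskip

Such operators $h$ are nevertheless exceptional.

\begin{corollary} \label{gen}
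Let $A$ be a maximal subdiagonal algebra in a $\sigma$-finite von Neumann
algebra $M$.
\begin{itemize}
\item[(1)] The set $\{ b^* b : b \in A^{-1} \}$ is a dense $G_\delta$
subset of the positive invertible elements of $M$, in the norm topology.
\item[(2)] Every invertible $x \in M$ can be written as $b_1 U b_2$, and
also as $U_1 b U_2$, where $b, b_1, b_2 \in A^{-1}$ and $U, U_1, U_2$ are
unitaries of $M$.
\item[(3)] Every positive invertible element of $M$ is unitarily
equivalent in $M$ to $b^* b$ for some $b \in A^{-1}$.
\end{itemize}
\end{corollary}

\begin{proof}
(1) Let $c(h)$ be the normalized factor for $h$. By uniqueness, $h$ is in
the set in question iff the isometry $h^{1/2} c(h)$ is unitary, that is,
iff $\Vert c(h)^* h^{1/2} \Omega \Vert = 1$. This function of $h$ is at
most $1$, and is lower semicontinuous by Lemma \ref{cont}. So the set is a
$G_\delta$. It is dense by Theorem \ref{sfin}.

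(2) By (1) and the polar decomposition, the set ${\mathcal G}$ of products
$Ub$, with $U$ unitary and $b \in A^{-1}$, is a dense $G_\delta$ in the
invertible group of $M$. By Baire's theorem there is a
$y \in {\mathcal G}$ with $yx \in {\mathcal G}$ and $xy \in {\mathcal G}$.
Now write $x = y^{-1} (yx) = (xy) y^{-1}$.

(3) Apply the second factorization in (2) to $h^{1/2}$.
\end{proof}

To state the consequence for outers, let $M$ be $\sigma$-finite and
$1 \leq r < \infty$. Let $L^r(M)$ be Haagerup's space \cite{Terp}, let
$\rho \in L^1(M)$ be the density of $\varphi$, and put
$H^r = [A \rho^{1/r}]_r$. We call $k \in H^r$ {\em outer} if
$[kA]_r = [Ak]_r = H^r$. For example $\rho^{1/r}$ is outer, by the
modular invariance of $A$.

\begin{corollary} \label{out}
Let $A$ be maximal subdiagonal and let $f \in L^r(M)$. Suppose that
$C^{-1} |k_0|^2 \leq |f|^2 \leq C |k_0|^2$ for some outer $k_0 \in H^r$
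and some constant $C$. Then for every $\epsilon > 0$ there is an outer
$k \in H^r$ with
$$(1 - \epsilon) |f|^2 \leq |k|^2 \leq (1 + \epsilon) |f|^2 .$$
\end{corollary}

\begin{proof}
The upper bound gives $f = y k_0$ with $y \in M$. The left support of
$k_0$ is $1$, since $\rho^{1/r} \in [k_0 A]_r$. So the lower bound gives
$y^* y \geq C^{-1}$. Choose $b \in A^{-1}$ with
$(1 - \epsilon) y^* y \leq b^* b \leq (1 + \epsilon) y^* y$, and let
$k = b k_0$. Then $[kA]_r = b H^r = H^r$ and $[Ak]_r = [A k_0]_r = H^r$.
\end{proof}

Our last application carries part of the similarity theorem of \cite{Dav}
into general von Neumann algebras.

\begin{corollary} \label{nest}
Let ${\mathcal N}$ be a nest of projections in a von Neumann algebra
$M \subset B(\cH)$, and suppose that there is a faithful normal
conditional expectation of $M$ onto $M \cap {\mathcal N}'$. For each
invertible $x \in M$ and $\epsilon > 0$ there is an invertible $y \in M$,
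within $\epsilon$ of a unitary of $M$, such that $y e \cH = x e \cH$ for
all $e \in {\mathcal N}$.
\end{corollary}

\begin{proof}
The algebra $A = M \cap {\rm Alg} \, {\mathcal N}$ is maximal subdiagonal
\cite[Section 3.1]{AIOA}. Write $x = yb$ as in Theorem \ref{main} (iii),
and note that $b e \cH = e \cH$.
\end{proof}

\medskip

{\em Question.} \ Does Corollary \ref{nest} remain true without the
conditional expectation? Equivalently, is every nest subalgebra of every
von Neumann algebra logmodular?

\end{document}
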